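# On the Undecidability of Invariant Synthesis for Parametric Systems with One Variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study invariant synthesis for parametric systems whose state is a single number, which is compared with parameters and shifted by parameters. We prove that it is undecidable whether such a system has an inductive invariant entailing a given safety property. This holds for invariants in Presburger arithmetic, in linear rational or real arithmetic, and in the theory of real closed fields. It holds already for one fixed deterministic program that is known to be safe, with only a linear constraint on the parameters as input. We also show that termination of goal-oriented strengthening is undecidable for systems with one variable, and that it is $\Sigma^1_1$-complete to decide whether some real parameter values make such a system safe.

## 1 Introduction

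A parametric system describes a family of programs, one for each choice of certain symbolic constants. The usual way to prove the whole family safe is to find one inductive invariant that mentions the parameters. Procedures that search for invariants may diverge, and one would like to know for which systems this can be avoided.

In [PS19], Peuter and Sofronie-Stokkermans strengthen a safety property step by step, using symbol elimination. They prove termination for a class of systems in which values are compared but never added, give examples of divergence with addition, and leave open the search for further terminating classes. Related procedures were given by Dillig et al. [DDLM13] and by Falke and Kapur [FK15]. For array-based systems, Ghilardi and Ranise [GR10] derive termination from well-quasi-orders. Padon et al. [PIS+16] use such orders to decide whether a universal invariant exists, and also identify undecidable cases.

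For arithmetic, Shoham [Sho18] showed that the existence of quantifier-free linear integer invariants is undecidable. Monniaux proved the same for convex polyhedra, first with a quadratic guard [Mon19] and recently for linear systems [Mon26]. Fijalkow et al. [FLO+19] proved it for semilinear invariants of unguarded affine programs. All these reductions update several variables, and the system itself carries out the encoded computation.

Systems with one counter and integer parameters have been studied in connection with parametric timed automata [AHV93]. Their reachability problem is decidable if the counter is only tested for zero [HKOW09], and for bounded counters with one parameter [BO17, GH21]. Results about reachability do not determine whether a safe system has an invariant in a given language. To our knowledge, that question has remained open for parametric systems with one variable.

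**Our contribution.** We consider systems with one variable $x$ and linear guards, in which $x$ is changed by adding linear combinations of parameters. We show that three basic questions are undecidable for them.

- **Existence of invariants** is undecidable for Presburger arithmetic, linear rational and real arithmetic, and real closed fields. One fixed, deterministic and safe program suffices (Sect. 5).
- **Termination** of the strengthening procedure of [PS19] is undecidable if $x$ may also be reset (Sect. 6.2). With resets alone the procedure always terminates.
- **Parameter synthesis** over the reals is $\Sigma^1_1$-complete. There is a system that is safe for some parameter values, but for no computable ones (Sect. 6.3).

**Illustration.** Our program is a sequence of copies of the following loop, entered with $x=0$. Its parameters satisfy $a>b>c>0$.

```
while (x != y) {
   if      (x > b)  x := x - b;
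   else if (x > c)  x := x - c;
   else             x := x - c + a }
```

For many parameter values, only finitely many values of $x$ lead to $y$. An invariant showing that the loop does not exit is then easy to write down. Now let $(a,b,c)=(1,\theta,\theta^2)$, where $\theta$ is the root of $t^3-t^2-100t+1$ near $1/100$, and take $y$ from a certain Cantor set. Then both the values reached from $0$ and the values leading to $y$ accumulate at $0$. No finite union of intervals separates them.

The sequence of loops will have an invariant unless some valuation is difficult in this sense for all loops at once. We link the parameters by linear constraints so that this happens exactly when their digits describe an infinite run of a Turing machine. The computation is thus stored in the parameters and is never executed.

Several ingredients come from earlier work.

- Up to reflection, the loop body and its renormalization are those of Bruin and Troubetzkoy [BT03], who generalize an example of Boshernitzan and Kornfeld [BK95].
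- The recent undecidability proof for word equations with length constraints [WE26] exploits a periodic path of a subtractive procedure over the integers. Lemma 5 is close to it in spirit.
- The real field with a Cantor set of positive dimension is known to define the integers [FHM13]. We cannot use this, because we only have conjunctions of closed conditions.
- Lemma 9 uses the classical congruence $X(t)^2\equiv X(t^2)\pmod 2$, and Lemma 14 uses Sipser's backward search [Sip80].

*Structure of the paper.* Section 2 states the problems. Section 3 analyzes the loop, and Section 4 uses it to encode computations. Section 5 proves the main theorem. Section 6 treats termination and constraints on parameters. Section 7 concludes.

## 2 Preliminaries

### 2.1 Verification problems for systems with one variable

A *system* has finitely many locations, one variable $x$, and finitely many parameters $\bar p$. A *state* consists of a location and values for $x$ and $\bar p$, taken from $\mathbb Z$, $\mathbb Q$ or $\mathbb R$. A transition has a source location, a target location, a guard and an update.

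- A guard is a Boolean combination of inequalities $\ell(x,\bar p)\ge 0$.
- An update is a *translation* $x:=x+\ell(\bar p)$ or a *reset* $x:=\ell(\bar p)$. Parameters never change.

Here $\ell$ is a linear form with integer coefficients and no constant term. The initial states have the initial location, $x=0$, and parameters satisfying a *precondition* $\Phi$. This is a conjunction of strict or non-strict inequalities between linear forms. Multiplying all values by a positive number preserves initial states and transitions.

The safety property $\Psi$ says that the location is not $\mathsf{err}$. A valuation of the parameters that satisfies $\Phi$ is *safe* if $\mathsf{err}$ is unreachable from its initial state. The system is safe if all these valuations are.

By an *invariant* we always mean a set of states that contains the initial states, is closed under transitions, and entails $\Psi$. An invariant over $\mathbb R$ is *tame* if, for each location and each parameter valuation, its values of $x$ form a finite union of points and intervals. Invariants definable in linear real arithmetic, in real closed fields, or in any o-minimal structure are tame.

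The *strengthening procedure* computes
$$I_0=\Psi,\qquad I_{r+1}=I_r\wedge\neg\exists s'\,(\mathsf{Update}(s,s')\wedge\neg I_r(s')),$$
where $s,s'$ range over states. It stops when some initial state violates $I_r$, or when $I_{r+1}\equiv I_r$. This is Algorithm 2 of [PS19] for our systems, with only the primed symbols eliminated. The formula $I_r$ describes the states from which $\mathsf{err}$ cannot be reached in at most $r$ steps.

### 2.2 Machines

It is $\Sigma^1_1$-complete to decide whether a nondeterministic Turing machine, started on the empty tape, has a run that enters its initial state infinitely often [Har86].

Fix a nondeterministic machine $\mathcal U$ with a one-way infinite tape and the head initially on cell $0$. Its input $n$ is given by a single mark in cell $n$. It simulates the $n$-th nondeterministic machine on the empty tape and stops if that machine stops. It passes through a distinguished state $q$ exactly when the simulated machine enters its initial state. A run is *recurrent* if it visits $q$ infinitely often. Put
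$$\mathsf{Halt}=\{n\mid \mathcal U\text{ has no infinite run on }n\},\qquad \mathsf{Rec}=\{n\mid \mathcal U\text{ has a recurrent run on }n\}.$$
Then $\mathsf{Halt}$ is $\Sigma^0_1$-complete (membership follows from König's lemma), and $\mathsf{Rec}$ is $\Sigma^1_1$-complete.

## 3 A parametric loop

### 3.1 Chains of predecessors

A real triple $v=(a,b,c)$ is *admissible* if $a>b>c>0$. The loop body defines a map $T_v:[0,a]\to(0,a]$:
$$T_v(z)=\begin{cases}z-b&\text{if }b<z\le a,\\ z-c&\text{if }c<z\le b,\\ z-c+a&\text{if }0\le z\le c.\end{cases}$$
We also use the closure of the inverse relation. For $y,z\in[0,a]$ we write $y\leadsto z$ if one of the following holds:

- (S1) $z=y+b$;
- (S2) $z=y+c$ and $z\le b$;
- (S3) $z=y+c-a$.

Let $\Omega_N(v)$ be the set of points at which a chain of $N$ such steps starts. Let $\Omega(v)$ be the set of points at which an infinite chain starts. All these notions commute with scaling by a positive factor.

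**Lemma 1.** *Let $v$ be admissible.*

1. *The condition $y\in\Omega_N(v)$ is a finite disjunction of conjunctions of non-strict homogeneous linear inequalities in $(v,y)$. Moreover, $\Omega(v)=\bigcap_N\Omega_N(v)$.*
2. *$T_v$ maps each of the sets $\Omega_N(v)$ and $\Omega(v)$ into itself.*
3. *$0\in\Omega(v)$.*

*Proof:* For (1), take one disjunct for each sequence of $N$ kinds of steps. The equality is König's lemma. Claim (2) holds because $T_v(z)\leadsto z$.

For (3), the sets $\Omega_N(v)$ are compact and decreasing, and $\Omega_N(v)$ contains $T_v^N(0)$. So $\Omega(v)$ has a least element $\mu$. An infinite chain from $\mu$ stays in $\Omega(v)\subseteq[\mu,a]$. Subtracting $\mu$ from all its points gives an infinite chain from $0$. □

Put $k=100$ and define the invertible linear map
$$M(a,b,c)=(b,\;c,\;kb+c-a).$$
Its inverse sends $(b,c,d)$ to $(kb+c-d,b,c)$. Hence $M^{-1}$ preserves admissibility.

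**Lemma 2.** *Let $v=(a,b,c)$ be admissible.*

1. *If $y\in\Omega(v)$ and $y>b-c$, then $y+ib+c-a\in\Omega(v)\cap[0,c]$ for some integer $i\ge0$.*
2. *If $Mv$ is admissible, then $\Omega(v)\cap[0,b]\subseteq\Omega(Mv)$.*

*Proof:* Call a sequence of $i\ge0$ steps (S1) followed by one step (S3) a *round*. A round leads from $y$ to $y+ib+c-a\in[0,c]$. Step (S1) cannot be repeated forever. Step (S2) is impossible above $b-c$, and in particular after (S1). So every infinite chain begins with (S2) or with a round, and (1) follows.

For (2), write $Mv=(b,c,d)$ and take an infinite chain from $y\le b$. If it begins with (S2), that step is a step (S1) for $Mv$.

Otherwise it begins with a round, which ends at $z=y+d-jb\in[0,c]$ for some integer $j$. Since $0<y+d<2b$ and $c<b$, we have $j\in\{0,1\}$. If $j=0$, then $y\leadsto z$ is a step (S2) for $Mv$. If $j=1$, it is a step (S3) for $Mv$.

In every case the new point lies in $\Omega(v)\cap[0,b]$, so the argument can be repeated. □

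### 3.2 A self-similar valuation

By its signs at $-11,-1,0,\frac1{100},1,11$, the polynomial $t^3-t^2-kt+1$ has roots
$$\theta\in(0,\tfrac1{100}),\qquad\lambda_1\in(1,11),\qquad\lambda_2\in(-11,-1).$$
It has no rational root. So $\theta$ is irrational, and $1,\theta,\theta^2$ is a basis of $\mathbb Q(\theta)$ over $\mathbb Q$ and of $\mathbb Z[\theta]$ over $\mathbb Z$. For each root $\lambda$, the vector $(1,\lambda,\lambda^2)$ is an eigenvector of $M$ with eigenvalue $\lambda$. Put
$$v_*=(1,\theta,\theta^2),\qquad T=T_{v_*},\qquad\Omega_*=\Omega(v_*),\qquad\tau=\theta^2,\qquad E=\frac1{1-\tau}.$$
We work with the Cantor set
$$C=\Big\{\sum_{n\ge0}e_n\tau^n\ \Big|\ e_n\in\{0,1\}\Big\}\subseteq[0,E].$$
A pair $(v,y)$ is *regular* if it is a positive multiple of $(v_*,\theta)$, or of $(v_*,1-\theta X)$ for some $X\in C$. In particular, $(v_*,1)$ is regular.

**Lemma 3.**

1. *Every orbit of $T$ contains arbitrarily small positive numbers. Hence $T$ has no periodic point.*
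2. *If $(v_*,y)$ is regular, then there are arbitrarily small positive numbers whose orbits contain $y$. Hence $y\in\Omega_*$.*
3. *The orbit of $0$ does not contain $1$.*

*Proof:* We first show:

> $(*)$ For $z\in[0,1]$, the first return of $\theta z$ to $[0,\theta]$ under $T$ is $\theta\,T(z)$.

Let $w=\theta z$. If $w>\theta^2$, then $T(w)=w-\theta^2=\theta T(z)$. Otherwise $T(w)=w+1-\theta^2=w-\theta^3+k\theta$, and $T$ now subtracts $\theta$ until the value is at most $\theta$. The result is $w-\theta^3+\theta$ if $w\le\theta^3$, and $w-\theta^3$ otherwise. In both cases it equals $\theta T(z)$.

(1) Every orbit enters $[0,\theta]$. By $(*)$ and induction, every orbit enters $[0,\theta^n]$ for each $n$. Apply this to the orbit of $T(z)$, which consists of positive numbers.

(2) Let $y=1-\theta X$, where $X=e+\tau X'$ with $e\in\{0,1\}$ and $X'\in C$. Put $y'=1-\theta X'\in(0,1]$. Then $T(\tau y')=y+e\theta$, and $T(y+\theta)=y$ if $e=1$. So the orbit of $\tau y'$ contains $y$.

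By $(*)$, if the orbit of $z$ contains $z'$, then the orbit of $\theta z$ contains $\theta z'$. Induction now gives, for every $n$, a point of $(0,\tau^n]$ whose orbit contains $y$. The case $y=\theta$ follows from the case $y=1$ by $(*)$. Since $y$ has infinitely many iterated preimages, it starts arbitrarily long chains.

(3) Let $r$ be minimal with $T^r(0)=1$. The only preimage of $1$ is $\theta^2$, so $T^{r-1}(0)=\theta^2$. By $(*)$, $T^i(0)=\theta$ for some $i\le r-1$. By $(*)$ again, $T^{i'}(0)=1$ for some $i'\le i$. This contradicts minimality. □

**Lemma 4.** *A real number $X$ belongs to $C$ iff both $1-\theta X$ and $1-\theta(E-X)$ belong to $\Omega_*$.*

*Proof:* The set $C$ is invariant under $X\mapsto E-X$. So the forward direction follows from Lemma 3(2).

For the converse, let $D=\{X\mid 1-\theta X\in\Omega_*\}\subseteq[0,1/\theta]$. Lemma 2(2) gives $\Omega_*\cap[0,\theta]\subseteq\theta\Omega_*$, and hence $\Omega_*\cap[0,\tau]\subseteq\tau\Omega_*$.

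If $X\in D$ and $X\le E$, then $1-\theta X>\theta$. By Lemma 2(1) there are an integer $i\ge0$ and $X'\in D$ with $-\theta X+i\theta+\tau=\tau(1-\theta X')$. That is, $X=i+\tau X'$.

Now let $X_1,X_2\in D$ with $X_1+X_2=E$, and write $X_j=i_j+\tau X_j'$ in this way. Since $E=1+\tau E$,
$$|i_1+i_2-1|=\tau\,|E-X_1'-X_2'|\le2\theta<1.$$
Thus $i_1+i_2=1$ and $X_1'+X_2'=E$. Iterating gives an expansion of $X_1$ with digits $0$ and $1$. □

### 3.3 Isolating the self-similar valuation

Linear constraints with rational coefficients cannot single out the direction of $v_*$. We show that finitely many conditions of the form $y\in\Omega(v)$ can. Let $\Gamma$ be the set of admissible $v=(a,b,c)$ with $a,b\in\Omega(v)$.

**Lemma 5.** *There are an open cone $U\ni v_*$ and a nonempty finite set $\mathcal G\subseteq\mathbb Q[t]$, with $g(\theta)>0$ for all $g\in\mathcal G$, that have the following property. If $v\in U$ and $g(M)v\in\Gamma$ for all $g\in\mathcal G$, then $v$ is a positive multiple of $v_*$.*

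*Proof:* Let $v=(a,b,c)\in\Gamma$. The only step from $a$ leads to $c$, so $c\in\Omega(v)$. If $Mv$ is admissible, Lemma 2(2) gives $Mv\in\Gamma$. Since $M^{-1}$ preserves admissibility, we obtain for all $n\ge0$:
$$v\in\Gamma\text{ and }M^nv\text{ admissible}\quad\Longrightarrow\quad M^nv\in\Gamma.\tag{1}$$

Let $H$ be the open cone of admissible triples with $kb<a-c$ and $a<(k+1)b$. Equivalently, $d=kb+c-a$ satisfies $c-b<d<0$. By Lemma 2(1), if $b\in\Omega(v)$ then some integer multiple of $b$ lies in $[a-c,a]$. Therefore $H\cap\Gamma=\emptyset$.

Put $w_i=(1,\lambda_i,\lambda_i^2)$ and $h_i=v_*-2(\theta/\lambda_i)^3w_i$ for $i=1,2$. Each coordinate of $h_i$ is within $2\theta^3$ of the corresponding coordinate of $v_*$, and its value of $d$ is $-\theta^3$. As $\theta<1/100$, we get $h_i\in H$.

For $v=s_0v_*+s_1w_1+s_2w_2$ with $s_0>0$, put $\sigma(v)=\max(|s_1|,|s_2|)/s_0$. Let $U$ be defined by $s_0>0$ and $\sigma(v)<1$. Let $K$ be the compact set defined by $s_0=1$ and $1\le\sigma(v)\le11/\theta$.

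Take $v\in K$ and choose $i\in\{1,2\}$ with $s_i\ne0$. By interpolation at the three roots, there is a real polynomial $g$ with $g(\theta)=1$ and $g(M)v=h_i$. A sufficiently close rational polynomial $g$ has $g(\theta)>0$, and $g(M)$ maps a neighbourhood of $v$ into $H$. By compactness, finitely many rational polynomials suffice for all of $K$. They form $\mathcal G$.

Suppose that $v\in U$ and $\sigma(v)>0$. Applying $M$ keeps $s_0$ positive and multiplies $\sigma$ by a factor between $1/\theta$ and $11/\theta$. So some $M^nv$ with $n\ge0$ is a positive multiple of a point of $K$. For a suitable $g\in\mathcal G$ we then have
$$M^ng(M)v=g(M)M^nv\in H.$$
By (1), $g(M)v\notin\Gamma$. □

The set $\mathcal G$ is fixed once and for all, so its choice does not affect the computability of the reductions below.

## 4 Encoding computations in parameters

### 4.1 Test families

A *test family* consists of:

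- a compact polytope $P\subseteq\mathbb R^d$, given by non-strict linear inequalities with rational coefficients;
- *tests* $(v_j,y_j)$, $j=1,\dots,m$, each a quadruple $(a_j,b_j,c_j,y_j)$ of coordinates of $\mathbb R^d$.

We require that, everywhere on $P$, each $v_j$ is admissible and $0\le y_j\le a_j$. A point of $P$ is a *solution* if $y_j\in\Omega(v_j)$ for all $j$. The family is *tight* if at every solution all tests are regular pairs. A set is *testable* if it is a coordinate projection of the solution set of a tight family.

Testable relations are closed under conjunction and existential quantification. To form a conjunction, we combine the inequalities and the tests and keep the auxiliary coordinates apart. This preserves tightness. We may also add rational linear constraints, and introduce coordinates that name rational affine expressions. Every auxiliary coordinate below ranges over a compact interval large enough for its intended values.

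**Lemma 6.** *The following sets are testable:*

1. *$\{sv_*\mid1\le s\le4\}$;*
2. *every compact polytope defined with coefficients in $\mathbb Q(\theta)$;*
3. *$\{(s,y)\mid1\le s\le4,\ y\in sC\}$, and in particular $C$.*

*Proof:* (1) Choose a small closed rectangle $B$ with rational corners around $(\theta,\theta^2)$. Let $P$ consist of the vectors $v=s\cdot(1,\beta)$ with $1\le s\le4$ and $\beta\in B$. This is a rational polytope. If $B$ is small enough, then $P\subseteq U$, and $v$ and all $g(M)v$ with $g\in\mathcal G$ are admissible on $P$.

For each $g\in\mathcal G$ take two tests, which pair $g(M)v$ with its first and with its second coordinate. By Lemma 5, every solution has $v=sv_*$. Conversely, at $v=sv_*$ all tests are regular, so they hold by Lemma 3(2).

(2) By (1), the constant $\theta$ and multiplication by $\theta$ on $[1,4]$ are testable. For a positive integer $L$ and $|z|\le L$ we have
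$$\theta z=L\big(\theta\cdot(2+z/L)-2\theta\big).$$
So multiplication by $\theta$, and hence by any element of $\mathbb Q(\theta)$, is testable on every bounded interval.

(3) Use (1) and (2) to obtain coordinates for $v=sv_*$, for $y_1=s-\theta y$ and for $y_2=s-\theta(sE-y)$. Add the constraints $0\le y_1,y_2\le s$ and the tests $(v,y_1)$ and $(v,y_2)$. By Lemma 4 they hold iff $y/s\in C$, and in that case both are regular. □

### 4.2 Arithmetic on digits

Since $\tau<10^{-4}$, comparing the first nonzero term of a series with its tail gives the following principle.

> **(D)** If $\sum_nf_n\tau^n=0$ and every nonzero $f_n$ satisfies $1\le|f_n|\le1000$, then all $f_n$ are zero.

In particular, each $X\in C$ has unique digits $X[0],X[1],\dots\in\{0,1\}$. We also call elements of $C$ *tracks*.

**Lemma 7.** *The set $\{(X,X^2)\mid X\in C\}$ is testable.*

*Proof:* Let $X\in C$ and $1\le s\le3$. We claim that
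$$y=sX\iff y\in sC\ \text{ and }\ y+X\in(s+1)C.$$
The forward direction is clear. Conversely, let $y=sX'$ and $y+X=(s+1)X''$ with $X',X''\in C$. Then $\sum_nf_n\tau^n=0$ for
$$f_n=s\,(X'[n]-X''[n])+(X[n]-X''[n]).$$
The two differences never have opposite signs. So either the three digits agree, or $1\le|f_n|\le4$. By (D), $X'=X$, which proves the claim.

Now take $s=1+X$, note that $X^2=sX-X$, and apply Lemma 6(3). □

**Lemma 8.** *Let $\mathcal A$ be a nondeterministic finite automaton over $\{0,1\}^r$. The set of $(X_1,\dots,X_r)\in C^r$ such that $\mathcal A$ has an infinite run on the word $\big((X_1[n],\dots,X_r[n])\big)_{n\ge0}$ is testable.*

*Proof:* For tracks, (D) shows that $X+X'=E$ expresses digitwise negation. It also shows that $X+X'=2W+W'$ holds iff $W$ is the digitwise conjunction of $X$ and $X'$ and $W'$ is their digitwise exclusive or. Hence every digitwise Boolean function is testable.

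Code the states of $\mathcal A$ by bit vectors, with zero for the initial state. Introduce tracks $W_1,\dots,W_l$ for the state after position $n$ has been read. The tracks $\tau W_1,\dots,\tau W_l$ then give the state before position $n$. Finally, require that the Boolean function "is a transition of $\mathcal A$" has value $1$ at every position. □

To pass information between distant positions, we use the two tracks
$$R=\sum_{i\ge0}\tau^{2^i},\qquad S=\sum_{i>j\ge0}\tau^{2^i+2^j}.$$
For a track $X$, put $X^{(2)}=\sum_nX[n]\tau^{2n}$.

**Lemma 9.** *The following sets are testable:*

1. *the singleton $\{(R,S)\}$;*
2. *the set of pairs $(X,X^{(2)})$ such that $X\in C$ and $X[n]\le S[n]$ for all $n$.*

*Proof:* (1) Consider the testable conditions
$$X,W\in C,\qquad X\in\tau C,\qquad X^2=X-\tau+2W.$$
The pair $(R,S)$ satisfies them. Let $(X,W)$ be any pair that does, and put
$$g_n=\sum_{i+j=n}X[i]X[j],\qquad f_n=g_n-X[n]+\delta_{n,1}-2W[n].$$
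Then $\sum_nf_n\tau^n=0$. We show by induction on $n$ that $f_n=0$ and $X[n]=R[n]$.

Assume both statements below $n$, and let $r\ge0$. The terms of $g_{n+r}$ with $i,j<n$ contribute at most $2$, because a number is a sum of two powers of two in at most two ordered ways. There are at most $2(r+1)$ other terms. Hence $|f_{n+r}|\le2r+5$, and
$$|f_n|\le\sum_{r\ge1}(2r+5)\tau^r<1.$$
So the integer $f_n$ is zero.

Modulo $2$, $g_n$ equals $X[n/2]$ for even $n$ and $0$ for odd $n$. Together with $X[0]=0$, the equation $f_n=0$ therefore gives $X[1]=1$, $X[n]=0$ for odd $n>1$, and $X[n]=X[n/2]$ for even $n>0$. Thus $X[n]=R[n]$. This completes the induction, and $X=R$ forces $W=S$.

(2) By (D), the condition on the digits of $X$ says that $S-X\in C$. Assume it holds. Then $g_n$, defined as above, is at most the number of ordered ways to write $n$ as a sum of four powers of two.

In such a sum, the largest term lies in $[n/4,n]$, which leaves at most three choices. Similarly there are at most two choices for each of the next two terms, and the last is determined. So $g_n\le4!\cdot12=288$.

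For a track $Z$, require tracks $W_1,\dots,W_8$ with
$$X^2=Z+\sum_{i=1}^82^iW_i.$$
By (D), this says that $Z[n],W_1[n],\dots,W_8[n]$ are the binary digits of $g_n$. Such $W_i$ exist iff $Z[n]\equiv g_n\pmod2$ for all $n$, that is, iff $Z=X^{(2)}$. □

### 4.3 Runs of a machine

**Theorem 10.** *There are a tight test family $\mathfrak F$ with distinguished coordinates $\xi_1,\xi_2,Y$, and rational linear equations $e_n$ computable from $n$, with the following properties. Let $\mathfrak F_n$ be obtained by adding $e_n$ to the polytope of $\mathfrak F$.*

1. *At every solution, $\xi_1=\theta$ and $\xi_2=\theta^2$. One of the tests has $y_j=a_j$.*
2. *$\mathfrak F_n$ has a solution iff $n\notin\mathsf{Halt}$. From any solution one can compute an infinite run of $\mathcal U$ on $n$.*
3. *$\mathfrak F_n$ has a solution with $Y\notin\mathbb Z[\theta]$ iff $n\in\mathsf{Rec}$.*

*Proof:* We obtain (1) by including the family of Lemma 6(1) for the vector $(1,\xi_1,\xi_2)$.

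For $i\ge1$, *row $i$* of a run is the content of cells $0,\dots,i-1$ after $i-1$ moves. The head is on one of these cells. Each cell holds a letter of a finite alphabet $\Delta$, consisting of a tape symbol and possibly a state. We store cell $h$ of row $i$ at position
$$\operatorname{pos}(i,h)=2^i+2^{i-1-h}.$$
These are exactly the positions at which $S$ has digit $1$. Row $i$ lies between the positions $2^i$ and $2^{i+1}$ marked by $R$, in order of decreasing $h$. Moreover,
$$2\operatorname{pos}(i,h)=\operatorname{pos}(i+1,h).$$

By Lemma 9 we may introduce $R$, $S$, and tracks $X_\delta$ and $X_\delta^{(2)}$ for $\delta\in\Delta$, with $X_\delta\le S$ digitwise. The track $X_\delta$ marks the cells that hold $\delta$. At $\operatorname{pos}(i+1,h)$ with $h<i$, the tracks $X^{(2)}_\delta$ then show the content of the same cell in row $i$.

The remaining cell $i$ of row $i+1$ has not been visited before. A further track $V$ says, by its digit at $\operatorname{pos}(i+1,i)=2^{i+1}+1$, whether this cell initially carries the input mark. We add one more track $Y$.

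A finite automaton reading all these tracks can check the following:

- every cell holds exactly one letter;
- row $1$ consists of the initial content of cell $0$ and the initial state;
- row $i+1$ arises from row $i$, extended by the new cell, by one move of $\mathcal U$;
- $Y$ has digit $1$ only at cells that hold the state $q$.

For the third check, the automaton skips the positions outside $S$ and compares old and new contents, remembering the neighbouring cell. It blocks at the next position marked by $R$ if the row was wrong. Lemma 8 now gives the family $\mathfrak F$.

Compute integers $r_0,r_1,r_2$ with $\tau^{2^{n+1}+1}=r_0+r_1\theta+r_2\theta^2$, and let $e_n$ be the equation
$$V=r_0+r_1\xi_1+r_2\xi_2.$$
At a solution, $e_n$ says that exactly cell $n$ is marked. So the solutions of $\mathfrak F_n$ describe precisely the infinite runs on $n$, together with a choice of $Y$. The choice $Y=0$ is always allowed. The digits of a track can be computed from its value, because $\tau C$ and $1+\tau C$ are separated by a gap. This proves (2).

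If the run is not recurrent, then $Y$ has finitely many nonzero digits and lies in $\mathbb Z[\theta]$. If it is recurrent, there are uncountably many choices for $Y$, and one of them lies outside the countable set $\mathbb Z[\theta]$. This proves (3). □

## 5 Invariant synthesis

Let $(v_j,y_j)$, $j=1,\dots,m$, be the tests of $\mathfrak F$. Let $P_n$ be the polytope of $\mathfrak F_n$, and $\mathrm{Sol}_n$ its set of solutions.

The program $\Pi$ has as parameters the coordinates $\bar p$ of $\mathfrak F$ and a further parameter $u$, which serves as the unit. Its locations are $1,\dots,m$ and $m+1=\mathsf{err}$, with $1$ initial. At location $j\le m$ it acts as follows:

- if $x\ne y_j$, it sets $x:=T_{v_j}(x)$ and stays at $j$;
- if $x=y_j$, it sets $x:=x-y_j$ and moves to $j+1$.

So $\Pi$ consists of $m$ copies of the loop from the introduction. It is deterministic and uses only translations. The precondition $\Phi_n$ says that $u>0$ and $\bar p\in uP_n$. It is obtained from the inequalities for $P_n$ by multiplying the constant terms by $u$ and clearing denominators.

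**Theorem 11.** *For every $n$, the system $(\Pi,\Phi_n)$ is safe over $\mathbb R$, and hence over $\mathbb Q$ and $\mathbb Z$.*

1. *If $n\in\mathsf{Halt}$, one quantifier-free formula of linear arithmetic defines an invariant over each of $\mathbb Z$, $\mathbb Q$ and $\mathbb R$.*
2. *If $n\notin\mathsf{Halt}$, there is no tame invariant over $\mathbb R$, no invariant over $\mathbb Q$ definable in linear arithmetic, and no invariant over $\mathbb Z$ definable in Presburger arithmetic.*

*Proof:* By Lemma 1(2,3), every reachable state at a location $j\le m$ has $x\in\Omega(v_j)$. So a run that reaches $\mathsf{err}$ has $y_j\in\Omega(v_j)$ for all $j$, and $\bar p/u\in\mathrm{Sol}_n$. By tightness, the test with $y_j=a_j$ is then a positive multiple of $(v_*,1)$. By Lemma 3(3), the corresponding loop never exits. This contradiction proves safety.

(1) The sets
$$K_N=\{\bar p\in P_n\mid y_j\in\Omega_N(v_j)\text{ for all }j\}$$
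are compact and decreasing, and their intersection is $\mathrm{Sol}_n=\emptyset$. So $K_N=\emptyset$ for some $N$. At location $j\le m$ take the formula
$$\Phi_n\ \wedge\ \bigwedge_{i<j}y_i\in\Omega_N(v_i)\ \wedge\ x\in\Omega_N(v_j),$$
and at $\mathsf{err}$ take $\bot$. By Lemma 1(1), these formulae are quantifier-free and linear.

The formula for $j=1$ holds initially by Lemma 1(3). The loop bodies preserve the formulae by Lemma 1(2). On leaving loop $j$ we have $y_j=x\in\Omega_N(v_j)$, and the new value $0$ lies in $\Omega_N(v_{j+1})$ if $j<m$. The last loop cannot be left from a state satisfying its formula, because this would give $\bar p/u\in K_N$.

(2) Suppose there is a tame invariant over $\mathbb R$. Fix $u=1$ and $\bar p\in\mathrm{Sol}_n$. Let $J_j$ be the set of values of $x$ that the invariant allows at location $j$. We have $0\in J_1$, and we show that $0\in J_j$ implies $0\in J_{j+1}$.

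It suffices to show that $y_j\in J_j$. If this fails, then $J_j\cap[0,a_j]$ is closed under $T_{v_j}$. So $J_j$ contains the orbit of $0$, and it contains no point whose orbit meets $y_j$. The pair $(v_j,y_j)$ is regular. By Lemma 3(1,2), both $J_j$ and its complement therefore contain arbitrarily small positive numbers. This is impossible for a finite union of points and intervals.

It follows that $0\in J_{m+1}$, so the invariant contains an error state. This is a contradiction.

Next, suppose a formula of linear arithmetic defines an invariant over $\mathbb Q$. This fact is expressed by a sentence of linear arithmetic, which then also holds over $\mathbb R$. So the formula defines a tame invariant, which we have excluded.

Finally, suppose a Presburger formula $I$ defines an invariant over $\mathbb Z$. At each location we may assume that $I$ is a Boolean combination of atoms $\ell(\bar z)\ge e$ and $\ell(\bar z)\equiv e\pmod L$, where $\bar z=(x,u,\bar p)$ and $L$ is a common modulus. Form $I^\infty$ by two replacements:

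- replace $\ell(\bar z)\ge e$ by $\ell(\bar z)>0\vee(\ell(\bar z)=0\wedge0\ge e)$;
- replace $\ell(\bar z)\equiv e$ by the truth value of $0\equiv e\pmod L$.

For rational $\bar z$, the formula $I^\infty(\bar z)$ has the same truth value as $I(t\bar z)$ for all sufficiently large integers $t$ such that every entry of $t\bar z$ lies in $L\mathbb Z$. Scaling preserves initial states and transitions. Hence $I^\infty$ is a linear invariant over $\mathbb Q$, which we have also excluded. □

**Corollary 12.** *The existence of an invariant is $\Sigma^0_1$-complete for each of Presburger arithmetic, linear rational arithmetic, linear real arithmetic and the theory of real closed fields. This holds even for the fixed program $\Pi$, with the promise that the system is safe.*

*Proof:* Hardness follows from Theorem 11. For membership, enumerate the formulae and check each one with the decision procedure of the theory. □

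## 6 Refinements

### 6.1 Removing the locations

**Remark 13.** Theorem 11 also holds for a single loop without control locations. Put $o_j=\sum_{i<j}(a_i+u)$. Represent a state at location $j\le m$, with $0\le x\le a_j$, by the number $o_j+x$, and represent the error state by $o_{m+1}$. Under $\Phi_n$ these ranges are disjoint, and no run leaves them. The program becomes one update of $x$ by case distinction, each case a translation, and $\Psi$ becomes $x\ne o_{m+1}$. After restriction to these ranges, invariants of the two systems correspond by linear substitution.

### 6.2 Termination

For a test $(v,y)$, write $D_1=(b,a]$, $D_2=(c,b]$ and $D_3=[0,c]$. On these sets $T_v$ adds $t_1=-b$, $t_2=-c$ and $t_3=a-c$, respectively. The procedure $\mathsf{Search}(v,y)$ has locations $0,1,2,3$ and starts at location $0$ with $x=y$.

- At location $i<3$: if $x-t_{i+1}\in D_{i+1}$, set $x:=x-t_{i+1}$ and go to $0$. Otherwise go to $i+1$.
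- At location $3$: if $x=y$, go to $\mathsf{err}$. Otherwise take the $i$ with $x\in D_i$, set $x:=x+t_i$ and go to $i$.

**Lemma 14.** *Let $v$ be admissible and $0\le y\le a$. If $y\notin\Omega_N(v)$, then $\mathsf{Search}(v,y)$ reaches $\mathsf{err}$ within $4\cdot3^N$ steps. If $(v,y)$ is regular, it never reaches $\mathsf{err}$.*

*Proof:* In both cases $y$ is not periodic under $T_v$. In the first case this holds because a periodic point lies in $\Omega(v)$. In the second it is Lemma 3(1).

The iterated preimages of $y$ therefore form a tree with root $y$ and parent map $T_v$. The procedure traverses this tree depth first, takes four steps per node, and reaches $\mathsf{err}$ exactly when the traversal is complete. In the first case the tree has fewer than $3^N$ nodes. In the second it is infinite, by Lemma 3(2). □

Let $\Pi_n'$ consist of a location $\mathsf{start}$ and a copy of $\mathsf{Search}(v_j,y_j)$ for each $j$, with a common error location. From $\mathsf{start}$ and from every location of a search, it may begin any search afresh by the reset $x:=y_j$. Every guard has $\Phi_n$ as an additional conjunct. By Lemma 14 and tightness, for real valuations satisfying $\Phi_n$,
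$$\mathsf{err}\text{ is unreachable from }\mathsf{start}\iff\bar p/u\in\mathrm{Sol}_n.\tag{2}$$

**Theorem 15.** *Over each of $\mathbb Z$, $\mathbb Q$ and $\mathbb R$, it is $\Sigma^0_1$-complete to decide whether the strengthening procedure terminates on a given system with one variable. This holds even for systems that are known to have a linear invariant.*

*Proof:* Membership in $\Sigma^0_1$ is clear. For hardness, add to $\Pi_n'$ an isolated location and make it the initial one. Being at this location is an invariant. So the procedure stops iff $I_{r+1}\equiv I_r$ for some $r$.

This equivalence holds over $\mathbb Q$ iff it holds over $\mathbb R$, since it is a sentence of linear arithmetic. It holds over $\mathbb Z$ iff it holds over $\mathbb Q$, since transitions preserve integrality and commute with scaling. We may therefore work over $\mathbb R$.

Let $n\in\mathsf{Halt}$, and take $N$ with $K_N=\emptyset$ as in the proof of Theorem 11. For every valuation satisfying $\Phi_n$, some test has $y_j\notin\Omega_N(v_j)$. Every state outside the isolated location can then reach $\mathsf{err}$ within $1+4\cdot3^N$ steps. For the other valuations no transition is enabled. Hence the procedure terminates.

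Let $n\notin\mathsf{Halt}$, and suppose $I_{r+1}\equiv I_r$. Then $I_r$ defines the set of all states that cannot reach $\mathsf{err}$. By (2), $\mathrm{Sol}_n$ is definable in linear arithmetic with rational coefficients. Being nonempty, it contains a rational point. This contradicts $\xi_1=\theta$. □

**Remark 16.** Suppose every update is a reset or leaves $x$ unchanged. At each location, $I_r$ is then a Boolean combination of the atoms in the guards and of their instances under the finitely many resets. So the procedure terminates. It is the addition of parameters that causes undecidability.

### 6.3 Constraints on parameters

Another problem considered in [PS19] is to find constraints on the parameters that guarantee a safety property. The weakest such constraint describes the set of safe valuations. We determine how hard it is to tell whether this set is empty.

**Theorem 17.** *It is $\Sigma^1_1$-complete to decide whether a system with one variable has a safe real valuation. Moreover, there is such a system that has safe real valuations, but none consisting of computable numbers.*

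*Proof:* A valuation is safe iff, for every finite sequence of transitions leading to $\mathsf{err}$, a certain linear formula fails. This condition is arithmetical in the valuation, so the problem is in $\Sigma^1_1$.

For hardness, take $\Pi_n'$ with initial location $\mathsf{start}$ and precondition $\Phi_n$. Add a location that can be entered from $\mathsf{start}$ with $x=0$. Give it loops that add $\pm u$, $\pm\xi_1$ or $\pm\xi_2$ to $x$, and a transition to $\mathsf{err}$ with guard $x=Y$.

By (2) and Theorem 10(1), a valuation is safe iff $\bar p/u\in\mathrm{Sol}_n$ and $Y/u\notin\mathbb Z[\theta]$. By Theorem 10(3), such a valuation exists iff $n\in\mathsf{Rec}$.

For the last claim, take Kleene's infinite computable binary tree without a computable infinite path. Let the $n$-th machine guess a path bit by bit. It stops if it leaves the tree, and otherwise enters its initial state after each bit. Then $n\in\mathsf{Rec}$, but no infinite run of $\mathcal U$ on $n$ is computable. By Theorem 10(2), no safe valuation is computable. □

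## 7 Conclusion

One variable and the addition of parameters are enough to make invariant synthesis undecidable. Passing from linear to polynomial invariants, or to any other o-minimal language, does not help. Termination of goal-oriented strengthening is undecidable as well, and the existence of safe real parameter values lies outside the arithmetical hierarchy. Bounding the number of updated variables therefore cannot yield a decidable class. One also has to restrict the parameters or the way in which they are added.

**Future work.** The program $\Pi$ has a fixed but large number of parameters. We have not computed this number, since the set $\mathcal G$ is obtained by compactness, and the least number that gives undecidability remains open. Our construction starts from three rationally independent increments, so systems whose increments are integer combinations of two parameters are a natural candidate for a decision procedure.

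## References

[AHV93] R. Alur, T. A. Henzinger, M. Y. Vardi. Parametric real-time reasoning. STOC 1993.

[BK95] M. Boshernitzan, I. Kornfeld. Interval translation mappings. *Ergodic Theory Dynam. Systems* 15, 1995.

[BO17] D. Bundala, J. Ouaknine. On parametric timed automata and one-counter machines. *Inf. Comput.* 253, 2017.

[BT03] H. Bruin, S. Troubetzkoy. The Gauss map on a class of interval translation mappings. *Israel J. Math.* 137, 2003.

[DDLM13] I. Dillig, T. Dillig, B. Li, K. McMillan. Inductive invariant generation via abductive inference. OOPSLA 2013.

[FHM13] A. Fornasiero, P. Hieronymi, C. Miller. A dichotomy for expansions of the real field. *Proc. Amer. Math. Soc.* 141, 2013.

[FK15] S. Falke, D. Kapur. When is a formula a loop invariant? In *Logic, Rewriting, and Concurrency*, LNCS 9200, 2015.

[FLO+19] N. Fijalkow, E. Lefaucheux, P. Ohlmann, J. Ouaknine, A. Pouly, J. Worrell. On the Monniaux problem in abstract interpretation. SAS 2019.

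[GH21] S. Göller, M. Hilaire. Reachability in two-parametric timed automata with one parameter is EXPSPACE-complete. STACS 2021. arXiv:2011.07091.

[GR10] S. Ghilardi, S. Ranise. Backward reachability of array-based systems by SMT solving: termination and invariant synthesis. *Log. Methods Comput. Sci.* 6(4), 2010.

[Har86] D. Harel. Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness. *J. ACM* 33(1), 1986.

[HKOW09] C. Haase, S. Kreutzer, J. Ouaknine, J. Worrell. Reachability in succinct and parametric one-counter automata. CONCUR 2009.

[Mon19] D. Monniaux. On the decidability of the existence of polyhedral invariants in transition systems. *Acta Inform.* 56, 2019.

[Mon26] D. Monniaux. The existence of polyhedral invariants is undecidable for linear systems. arXiv:2609.31146, 2026.

[PIS+16] O. Padon, N. Immerman, S. Shoham, A. Karbyshev, M. Sagiv. Decidability of inferring inductive invariants. POPL 2016.

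[PS19] D. Peuter, V. Sofronie-Stokkermans. On invariant synthesis for parametric systems. CADE 2019. Extended version: arXiv:1905.12524.

[Sho18] S. Shoham. Undecidability of inferring linear integer invariants. arXiv:1812.01069, 2018.

[Sip80] M. Sipser. Halting space-bounded computations. *Theoret. Comput. Sci.* 10, 1980.

[WE26] Satisfiability of word equations with length constraints is undecidable. Preprint, arXiv:2612.13897, 2026.
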